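\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Pathwise change of variable formulas of infinite order\\ and their exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The change of variable formula of Cont and Perkowski applies to $C^p$ functions of paths with finite $p$-th variation along a sequence of partitions. We remove the requirement that some $p$-th variation be finite. To every Denjoy--Carleman class $C\{M\}$ we associate an explicit gauge $\varphi_M$ and explicit weighted compensated Riemann sums, and we prove the formula for paths with bounded $\varphi_M$-variation along the partitions, in any dimension. For the class $C^p$ the construction returns the $p$-th power and the sums of Cont and Perkowski.

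The gauge is optimal for every class: beyond it, no choice of compensating terms keeps the Riemann sums bounded. Under a doubling condition, the critical modulus of continuity at time scale $e^{-n}$ is the tail $\sum_{k>n}M_{k-1}/M_k$ of the Denjoy--Carleman series. The formula holds for \emph{all} continuous paths if and only if the class is quasi-analytic.

We also determine exactly which functions satisfy the formula for all continuous paths with unweighted sums of growing order. The answer shows that the weights cannot be omitted.
\end{abstract}

\section*{Introduction}

F\"ollmer \cite{follmer} showed that It\^o's formula holds for any single path which has a quadratic variation along a sequence of partitions $\pi=(\pi_n)$. Cont and Perkowski \cite[Theorems 1.5 and 4.3]{CP} carried this over to every even order $p$. If a continuous path $S$ has a $p$-th variation $[S]^p$ along $\pi$, written $S\in V_p(\pi)$, and $f\in C^p(\R^d)$, then
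\begin{equation}\label{eq:CP}
f(S(t))-f(S(0))=\int_0^t\langle\nabla f(S(s)),\dd S(s)\rangle+\frac1{p!}\int_0^t\langle\nabla^pf(S(s)),\dd[S]^p(s)\rangle ,
\end{equation}
where the first integral is the limit of the compensated Riemann sums
\begin{equation}\label{eq:CPsums}
\sum_{[t_j,t_{j+1}]\in\pi_n}\ \sum_{k=1}^{p-1}\frac1{k!}\big\langle\nabla^kf(S(t_j)),(S(t_{j+1}\wedge t)-S(t_j\wedge t))^{\otimes k}\big\rangle .
\end{equation}
Cont and Jin \cite{CJ} extended the result to non-integer $p$ and to $\varphi$-variation for gauges $\varphi$ of finite order; theirs is the closest work to ours. There are also versions for paths on manifolds and all integer orders \cite{cont}, for paths with jumps \cite{LG}, for Besov paths along arbitrary partitions \cite{DE}, and for less regular functions \cite{AC,kim}.

All these results use a fixed number of compensating terms, and they need the sums $\sum_j|S(t_{j+1})-S(t_j)|^q$ to be bounded for some finite $q$. For a given $\pi$, the paths with this property form a meagre subset of the continuous paths. Gaussian processes with a logarithmic modulus of continuity \cite{MV}, which appear in volatility modelling at Hurst index zero \cite{BHP}, are also out of reach. In dimension one the variation can be removed by fitting the partitions to the whole path \cite{freedman,DOS}, but this is not possible when the partitions are prescribed.

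In this work we extend the formula to all degrees of roughness and find the exact amount of smoothness which this requires. We measure smoothness by bounds $|\nabla^kf|\le KR^kM_k$, where $M$ is a log-convex sequence. From $M$ we compute a modulus $\rho_M$, its inverse gauge $\varphi_M$, and weights $w_k$ which multiply the terms of \eqref{eq:CPsums}. The weighted sums satisfy a change of variable formula whenever the $\varphi_M$-variation of all multiples of $S$ is bounded along $\pi$ (Theorem \ref{thm:main}). Conversely, in any rougher class of paths, defined by a modulus or by a gauge, there is a path for which \emph{every} compensation fails, even if its coefficients are chosen with full knowledge of $S$ and $f$ (Theorem \ref{thm:sharp}). The resulting correspondence includes the following cases.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
Class of functions & Critical modulus $\rho_M(t)$, up to constants\\ \hline
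$C^p$ (the case of \cite{CP}) & $t^{1/p}$\\
Gevrey, $M_k^{1/k}\asymp k^s$, $s>1$ & $(\log\frac1t)^{1-s}$\\
$M_k^{1/k}\asymp k(\log k)^{s}$, $s>1$ & $(\log\log\frac1t)^{1-s}$\\
Quasi-analytic, $\sum_kM_{k-1}/M_k=\infty$ & $1$ (all continuous paths)
\end{tabular}
\end{center}

Quasi-analyticity is necessary for the last line. Nevertheless, each single continuous path satisfies the formula for a class which contains cut-off functions (Corollary \ref{cor:single}).

Two tools are borrowed from classical analysis. Carleman \cite{carleman} proved that a quasi-analytic function can be recovered from its Taylor coefficients by weighted sums. Our weights are obtained by turning the step-by-step argument of Bang \cite{bang} (see also \cite{NSV}) into a linear formula with an error bound, valid in all classes. The counterexamples use the standard cut-off functions built from infinite convolutions \cite[Section 1.3]{hormander}, with the first widths taken equal as in \cite{bruna}.

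\paragraph{Outline}
Section \ref{sec:formula} defines the gauge and the weights, and proves the change of variable formula for functions (Theorem \ref{thm:main}) and for path-dependent functionals (Theorem \ref{thm:functional}). Section \ref{sec:sharp} proves the converse and treats arbitrary continuous paths. Section \ref{sec:taylor} characterizes the functions for which unweighted sums suffice (Theorem \ref{thm:taylor}). The Appendix computes the critical modulus.

\section{Pathwise calculus beyond finite $p$-th variation}\label{sec:formula}

We work on the time interval $[0,1]$, with paths $S\in C([0,1],\R^d)$ and increments $S_{s,t}=S(t)-S(s)$. The mesh of $\pi_n$ is $|\pi_n|$, and $\osc(S,\pi_n)$ is the largest oscillation of $S$ on an interval of $\pi_n$. A symmetric $k$-tensor $A$ has the norm $|A|=\max_{|v|=1}|\langle A,v^{\otimes k}\rangle|$. Balls are closed.

\subsection{The gauge of a class of smooth functions}

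\begin{definition}[Smoothness classes]
Let $1=a_1=a_2\ge a_3\ge\dots\ge0$ with $a_k\to0$. We assume that either all $a_k$ are positive, in which case we set $p=\infty$, or $a_k=\1_{k\le p}$ for an integer $p\ge2$. For integers $1\le k\le p$ let
\[
M_k=(a_1\cdots a_k)^{-1}.
\]
The class $C\{M\}$ consists of the $f\in C^p(\R^d)$ such that for each ball $B$ there are $K,R>0$ with
\begin{equation}\label{eq:DC}
\sup_B|\nabla^kf|\le KR^kM_k\qquad\text{for all integers }1\le k\le p .
\end{equation}
\end{definition}

For finite $p$ we have $C\{M\}=C^p$. For $p=\infty$ we obtain every Denjoy--Carleman class defined by a log-convex sequence with $M_k^{1/k}\to\infty$: take $a_k=M_{k-1}/M_k$, and note that replacing $a_k$ by $\min(a_k,a_2)/a_2$ does not change the class. By the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{hormander}, the class is quasi-analytic if and only if $\sum_ka_k=\infty$. Otherwise it contains cut-off functions.

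\begin{definition}[Critical modulus and gauge]
For $\eps\in(0,1]$ let
\[
b(\eps)=\max_{k\ge1}\,(\eps\,a_1\cdots a_k)^{1/k},\qquad
\sigma(\eps)=\sum_{k\ge1}\min(a_k,b(\eps))\in(0,\infty],
\]
and let $\kappa(\eps)$ be the largest $k$ at which the maximum is attained. The \emph{critical modulus} $\rho=\rho_M$ and the \emph{gauge} $\varphi=\varphi_M$ are
\[
\rho(\eps)=\min(1,\sigma(\eps)),\qquad \varphi(r)=\inf\{\eps\in(0,1]:\rho(\eps)\ge r\wedge1\},\quad r\ge0 .
\]
\end{definition}

\begin{lemma}\label{lem:basic}
Write $b=b(\eps)$ and $\kappa=\kappa(\eps)$.
\begin{enumerate}
\item[(i)] We have $2\le\kappa\le p$, $M_\kappa b^\kappa=\eps$ and $a_{\kappa+1}\le b\le a_\kappa$. Moreover
\[
\sigma(\eps)=\kappa b+\sum_{k>\kappa}a_k,\qquad \prod_{j\le k}\min(a_j,b)\ge\eps\,a_1\cdots a_k\quad(k\ge1).
\]
\item[(ii)] $\kappa(\eps)\to p$ as $\eps\to0$, and $\rho(C\eps)\le C^{1/\kappa(C\eps)}\rho(\eps)$ for $1\le C\le1/\eps$.
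\item[(iii)] If $\sum a_k=\infty$, then $\rho\equiv1$ and $\varphi\equiv0$. Otherwise $\sigma$ is continuous and strictly increasing, $\sigma(0+)=0$, and $\sigma(\varphi(r))=r$ for $0<r\le1$. In both cases, for $r\in[0,1]$,
\begin{equation}\label{eq:galois}
r\le\rho(\eps)\iff\varphi(r)\le\eps .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The terms in the definition of $b$ tend to zero as $k\to\infty$, uniformly in $\eps$. So $\kappa$ is well defined, and $b$ is continuous and strictly increasing with $b(0+)=0$ and $b(1)=1$. Clearly $\kappa\le p$, and $\kappa\ge2$ because $\eps^{1/2}\ge\eps$.

We have $b^k\ge\eps a_1\cdots a_k$ for all $k$, with equality at $k=\kappa$. The cases $k=\kappa\pm1$ give $a_{\kappa+1}\le b\le a_\kappa$, and the rest of (i) follows.

The limit in (ii) follows from $a_{\kappa+1}\le b\to0$. The inequality follows from $b(C\eps)\le C^{1/\kappa(C\eps)}b(\eps)$. Finally, (iii) follows from the properties of $b$, dominated convergence and $\sigma(1)\ge2$.
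\end{proof}

\begin{definition}[Bounded $\varphi_M$-variation along a sequence of partitions]
We write $S\in\mathcal V_M(\pi)$ if $\osc(S,\pi_n)\to0$ and, for every $\lambda>0$,
\begin{equation}\label{eq:var}
\sup_n\sum_{[t_j,t_{j+1}]\in\pi_n}\varphi(\lambda|S_{t_j,t_{j+1}}|)<\infty .
\end{equation}
\end{definition}

\begin{example}\label{ex:classes}
For finite $p$ we have $b(\eps)=\eps^{1/p}$, $\kappa\equiv p$ and $\varphi(r)=(r/p)^p$ for $r\le1$. Thus \eqref{eq:var} says that the $p$-th variation sums are bounded, and $V_p(\pi)\subset\mathcal V_M(\pi)$ for even $p$.

If $p=\infty$ and $\inf_ka_{2k}/a_k>0$, we show in the Appendix that
\begin{equation}\label{eq:tail}
\rho(t)\asymp\min\Big(1,\sum_{k>\log(1/t)}a_k\Big),\qquad t\to0 .
\end{equation}
The choices $a_k\asymp k^{-s}$ and $a_k\asymp k^{-1}(\log k)^{-s}$ give the two middle lines of the table above.
\end{example}

\subsection{A weighted Taylor formula}

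We construct the weights by moving a Taylor polynomial along an interval in small steps, discarding its leading term after each step.

Fix $\eps\in(0,1]$ and write $b=b(\eps)$, $\kappa=\kappa(\eps)$. Let $m=m(\eps)$ be the smallest integer $m\ge\kappa$ such that
\[
\ell:=\frac1e\Big(\kappa b+\sum_{\kappa<k\le m}a_k\Big)\ge\frac{\rho(\eps)}3 .
\]
It exists by Lemma \ref{lem:basic}(i), since $e<3$. Set $x_m=0$ and $x_{k-1}=x_k+a_k/e$ for $\kappa<k\le m$, so that $\ell=x_\kappa+\kappa b/e$. For a polynomial $P$, let $D_kP$ be its Taylor polynomial of degree $k-2$ at $x_{k-1}$.

\begin{definition}[Weights]
With $e_k(x)=(x/\ell)^k$, we set
\[
w_k(\eps)=(D_{\kappa+1}\cdots D_m\,e_k)(\ell)\quad\text{for }0\le k<m,\qquad w_k(\eps)=0\quad\text{for }k\ge m .
\]
If $m=\kappa$, the empty product of operators is the identity.
\end{definition}

These operators fix all polynomials of degree less than $\kappa$. Hence
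\begin{equation}\label{eq:w1}
w_k(\eps)=1\qquad\text{for }k<\kappa(\eps),
\end{equation}
and in particular $w_0=w_1=1$. For finite $p$ we have $m=\kappa=p$, so $w_k=\1_{k<p}$.

\begin{lemma}\label{lem:taylor}
Let $K>0$, $\theta\in(0,1]$, and let $g\in C^m([0,1])$ satisfy $|g^{(k)}|\le K(\theta\rho(\eps)/3)^kM_k$ for $\kappa\le k\le m$. Then
\[
\Big|g(1)-g(0)-\sum_{k\ge1}w_k(\eps)\frac{g^{(k)}(0)}{k!}\Big|\le K\theta^{\kappa}\eps .
\]
\end{lemma}

\begin{proof}
The function $G(x)=g(x/\ell)/(K\theta^\kappa)$ satisfies $|G^{(k)}|\le M_k$ on $[0,\ell]$ for $\kappa\le k\le m$. Let $P_m$ be its Taylor polynomial of degree $m-1$ at $0$, and let $P_{k-1}=D_kP_k$ for $\kappa<k\le m$. Then $\deg P_k<k$. By the definition of the weights, we have to show that $|(G-P_\kappa)(\ell)|\le\eps$.

We claim that for $\kappa\le k\le m$,
\begin{equation}\label{eq:ind}
|(G-P_k)^{(j)}(x_k)|\le M_k\,(a_{k+1}/e)^{k-j},\qquad0\le j<k .
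\end{equation}
For $k=m$ the left side is zero. Suppose that \eqref{eq:ind} holds for some $k$. Let $u>0$ with $u\ge a_{k+1}/e$, and let $0\le s\le\ell-x_k$. Since $(G-P_k)^{(k)}=G^{(k)}$, Taylor's formula at $x_k$ gives
\begin{equation}\label{eq:step}
|(G-P_k)^{(j)}(x_k+s)|\le\sum_{i=0}^{k-j}M_ku^{k-j-i}\frac{s^i}{i!}\le M_ku^{k-j}e^{s/u},\qquad0\le j<k .
\end{equation}
If $k>\kappa$, take $u=s=a_k/e$. As $a_kM_k=M_{k-1}$, the right side becomes $M_{k-1}(a_k/e)^{k-1-j}$. The polynomials $P_k$ and $P_{k-1}$ have the same derivatives of order $j<k-1$ at $x_{k-1}$, so \eqref{eq:ind} holds for $k-1$. This proves the claim.

Now apply \eqref{eq:step} with $k=\kappa$, $j=0$, $u=b/e$ and $s=\kappa b/e$, which is allowed because $b\ge a_{\kappa+1}$. We get $|(G-P_\kappa)(\ell)|\le M_\kappa b^\kappa=\eps$.
\end{proof}

\subsection{Weighted Riemann sums and the change of variable formula}

Given $\lambda>0$, define for $s<t$
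\[
\eps_{s,t}=\max\{t-s,\ \varphi(\lambda|S_{s,t}|)\},\qquad
\mathbb S^k_{s,t}=\frac{w_k(\eps_{s,t})}{k!}\,S_{s,t}^{\otimes k}.
\]
The \emph{weighted compensated Riemann sums} are
\begin{equation}\label{eq:sums}
I_n(t)=\sum_{\substack{[t_j,t_{j+1}]\in\pi_n\\ t_j<t}}\ \sum_{k\ge1}\big\langle\nabla^kf(S(t_j)),\mathbb S^k_{t_j,t_{j+1}\wedge t}\big\rangle .
\end{equation}
Each inner sum is finite, and its first term is the usual left-point term. The value $I_n(t)$ uses the path only up to time $t$. For finite $p$, \eqref{eq:sums} is exactly \eqref{eq:CPsums}.

\begin{theorem}[Change of variable formula for paths with bounded $\varphi_M$-variation]\label{thm:main}
Let $S\in\mathcal V_M(\pi)$ and $f\in C\{M\}$. Let \eqref{eq:DC} hold on a ball containing the range of $S$, and fix any $\lambda>3R$. Then, uniformly in $t\in[0,1]$,
\[
f(S(t))-f(S(0))=\lim_{n\to\infty}\big(I_n(t)+J_n(t)\big),
\]
where
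\[
J_n(t)=\frac1{p!}\sum_{t_j<t}\big\langle\nabla^pf(S(t_j)),S_{t_j,t_{j+1}\wedge t}^{\otimes p}\big\rangle\quad\text{if }p<\infty,\qquad J_n=0\quad\text{if }p=\infty .
\]
Condition \eqref{eq:var} is only needed for the chosen value of $\lambda$.
\end{theorem}

\begin{proof}
Write $\delta_n=\osc(S,\pi_n)$. For finite $p$ the argument is that of \cite{CP}. The Taylor remainder of order $p$ on an increment $h$ is $o(|h|^p)$, uniformly on the ball, and the sums of the $|h|^p$ are bounded.

Let $p=\infty$, and take $n$ so large that $\lambda\delta_n\le1$. Fix $t$. For $t_j<t$ put
\[
h_j=S_{t_j,t_{j+1}\wedge t},\qquad\eps_j=\eps_{t_j,t_{j+1}\wedge t},\qquad\theta_j=\frac{3R|h_j|}{\rho(\eps_j)} .
\]
By \eqref{eq:galois} we have $\lambda|h_j|\le\rho(\eps_j)$, so $\theta_j\le\theta:=3R/\lambda<1$. The function $g(u)=f(S(t_j)+uh_j)$ satisfies
\[
|g^{(k)}|\le K(R|h_j|)^kM_k=K(\theta_j\rho(\eps_j)/3)^kM_k .
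\]
We apply Lemma \ref{lem:taylor} to each nonzero increment and sum:
\[
|f(S(t))-f(S(0))-I_n(t)|\le K\sum_{t_j<t}\theta_j^{\kappa(\eps_j)}\eps_j .
\]
The sums $\sum_j\eps_j$ are bounded uniformly in $n$ and $t$, by \eqref{eq:var} and because the last, possibly incomplete, interval contributes at most $1$. For $\eta\in(0,1)$, distinguishing the cases $\eps_j\le\eta$ and $\eps_j>\eta$ gives
\[
\theta_j^{\kappa(\eps_j)}\le\sup_{\eps\le\eta}\theta^{\kappa(\eps)}+\frac{3R\delta_n}{\rho(\eta)} .
\]
Let $n\to\infty$ and then $\eta\to0$. By Lemma \ref{lem:basic}(ii),
\begin{equation}\label{eq:small}
\lim_{n\to\infty}\ \sup_{t\in[0,1]}\ \sum_{t_j<t}\theta_j^{\kappa(\eps_j)}\eps_j=0,
\end{equation}
which proves the theorem.
\end{proof}

Under a condition on the modulus of continuity, the weights depend on neither $S$ nor $f$, and the choice of partitions plays no role.

\begin{corollary}\label{cor:modulus}
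Let $p=\infty$ and suppose that $\sup_{|t-s|\le\delta}|S_{s,t}|=o(\rho(\delta))$ as $\delta\to0$. If $\sum a_k=\infty$, this holds for every continuous path. Then for all $f\in C\{M\}$ and all $\pi$ with $|\pi_n|\to0$, uniformly in $t$,
\begin{equation}\label{eq:universal}
f(S(t))-f(S(0))=\lim_{n\to\infty}\sum_{t_j<t}\ \sum_{k\ge1}\frac{w_k(t_{j+1}\wedge t-t_j)}{k!}\big\langle\nabla^kf(S(t_j)),S_{t_j,t_{j+1}\wedge t}^{\otimes k}\big\rangle .
\end{equation}
\end{corollary}

\begin{proof}
For each $\lambda$, \eqref{eq:galois} gives $\varphi(\lambda|S_{s,t}|)\le t-s$ when $t-s$ is small. So $S\in\mathcal V_M(\pi)$, and $\eps_{s,t}=t-s$ on all short intervals.
\end{proof}

\begin{remark}[Relation with the It\^o term]
If $p$ is finite and even and $S\in V_p(\pi)$, then $J_n$ converges to the last term of \eqref{eq:CP}. In this case Theorem \ref{thm:main} is the theorem of Cont and Perkowski; the new case is $p=\infty$. The two cases are consistent. Suppose that $p=\infty$, $|\pi_n|\to0$, and $S\in\mathcal V_M(\pi)\cap V_q(\pi)$ for an even $q$. By \eqref{eq:w1}, the weights of order $k\le q$ equal $1$ for large $n$. The terms $k<q$ of \eqref{eq:sums} then converge to the integral in \eqref{eq:CP}, and the terms $k=q$ converge to the It\^o term.
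\end{remark}

\begin{example}
Let $X$ be a continuous centered Gaussian process such that $\mathbb E|X_{s,t}|^2\le C|\log|t-s||^{-2\beta}$ for small $|t-s|$, with $\beta>1/2$, as in \cite{MV}. Dudley's entropy bound \cite{dudley} gives it the modulus $O(|\log\delta|^{1/2-\beta})$ almost surely. Outside a single null set, \eqref{eq:universal} therefore holds for all Gevrey functions of any order $s<\beta+1/2$, along all sequences of partitions with vanishing mesh.
\end{example}

\subsection{Functionals of the path}

We use the non-anticipative functional calculus in the form given in \cite[Section 1.3]{CP}. For a c\`adl\`ag path $x$, let $x_t=x(\cdot\wedge t)$, and let $x_{t-}$ be the path which equals $x$ on $[0,t)$ and $x(t-)$ on $[t,1]$. Consider a functional with $F(t,x)=F(t,x_t)$. Its horizontal derivative $\mathcal DF(t,x)$ is the right derivative of $u\mapsto F(u,x_t)$ at $u=t<1$. We assume that $h\mapsto F(t,x_t+h\1_{[t,1]})$ is smooth, and write $\nabla^kF(t,x)$ for its derivatives at $h=0$.

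\begin{theorem}[Functional change of variable formula]\label{thm:functional}
Let $p=\infty$ and let $S\in\mathcal V_M(\pi)$ take values in a ball $B$. Assume that $F$ and $\mathcal DF$ are continuous for the distance $|t-s|+\|x_t-y_s\|_\infty$, and that on $B$-valued paths $|\mathcal DF|\le K$ and $|\nabla^kF|\le KR^kM_k$ for all $k\ge1$. Fix $\lambda>3R$ and $t\in(0,1]$, and set
\[
S^n=\sum_{[t_j,t_{j+1}]\in\pi_n}S(t_{j+1}\wedge t)\1_{[t_j,t_{j+1})}+S(t)\1_{\{1\}},\qquad S^n_{0-}=S_0 .
\]
Then
\[
F(t,S_t)-F(0,S_0)=\int_0^t\mathcal DF(u,S_u)\,\dd u+\lim_{n\to\infty}\sum_{t_j<t}\sum_{k\ge1}\big\langle\nabla^kF(t_j,S^n_{t_j-}),\mathbb S^k_{t_j,t_{j+1}\wedge t}\big\rangle .
\]
\end{theorem}

\begin{proof}
The map $u\mapsto F(u,S^n_{t_j})$ is continuous with a continuous bounded right derivative on $[t_j,t_{j+1})$, so it is the integral of that derivative. Telescoping gives
\[
F(t,S^n_t)-F(0,S_0)=\int_0^t\mathcal DF(u,S^n_u)\,\dd u+\sum_{t_j<t}\big(F(t_j,S^n_{t_j})-F(t_j,S^n_{t_j-})\big).
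\]
Since $\|S^n_u-S_u\|_\infty\le\osc(S,\pi_n)$ for $u\le t$, the left side converges to $F(t,S_t)-F(0,S_0)$, and the integral converges by dominated convergence. In the notation of the proof of Theorem \ref{thm:main}, the $j$-th summand is $g(1)-g(0)$ with $g(u)=F(t_j,S^n_{t_j-}+uh_j\1_{[t_j,1]})$. Lemma \ref{lem:taylor} and \eqref{eq:small} finish the proof.
\end{proof}

\section{Optimality of the gauge}\label{sec:sharp}

\subsection{An obstruction to every compensation}

One might hope to reach rougher paths with better weights, or with the higher levels of some rough path above $S$ \cite{FH}. The next definition allows for all such choices.

\begin{definition}[Compensable pairs]\label{def:comp}
Let $f\in C^p(\R^d)$. The pair $(f,S)$ is \emph{compensable along $\pi$} if there are tensors $X^k_{n,j}$, indexed by integers $2\le k\le p$ and with finitely many nonzero for each $(n,j)$, such that
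\begin{equation}\label{eq:general}
\sum_{\substack{[t_j,t_{j+1}]\in\pi_n\\ t_{j+1}\le t}}\Big(\langle\nabla f(S(t_j)),S_{t_j,t_{j+1}}\rangle+\sum_{k\ge2}\langle\nabla^kf(S(t_j)),X^k_{n,j}\rangle\Big)
\end{equation}
is bounded uniformly in $n$ and $t\in\pi_n$.
\end{definition}

The tensors may depend on $f$ and on the whole path. They need not satisfy any algebraic relation or bound.

By a \emph{modulus} we mean an increasing concave homeomorphism $\omega$ of $[0,\infty)$. Let $W_\omega$ be the set of continuous paths of finite $\omega^{-1}$-variation, that is, those for which $\sum_j\omega^{-1}(|S_{t_j,t_{j+1}}|)$ is bounded over all partitions. It contains the set $H_\omega$ of paths with $|S_{s,t}|\le\omega(|t-s|)$.

\begin{theorem}[Exact range of the change of variable formula]\label{thm:sharp}
Let $\omega$ be a modulus and let $\pi$ be any sequence of partitions with $|\pi_n|\to0$. The following are equivalent.
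\begin{enumerate}
\item[(i)] As $t\to0$, we have $\omega(t)=o(\rho_M(t))$ if $p=\infty$, and $\omega(t)=O(\rho_M(t))$ if $p<\infty$.
\item[(ii)] $W_\omega\subset\mathcal V_M(\pi)$, so that Theorem \ref{thm:main} applies to all $S\in W_\omega$ and $f\in C\{M\}$.
\item[(iii)] Every pair $(f,S)\in C\{M\}\times W_\omega$ is compensable along $\pi$.
\end{enumerate}
For the dyadic partitions, the same holds with $H_\omega$ in place of $W_\omega$.
\end{theorem}

\begin{proof}
We first check that (i) is equivalent to
\begin{equation}\label{eq:cond}
\varphi(\lambda\omega(t))=O(t)\quad\text{as }t\to0,\qquad\text{for every }\lambda>0 .
\end{equation}
For finite $p$ this is clear from Example \ref{ex:classes}. For $p=\infty$, (i) implies \eqref{eq:cond} by \eqref{eq:galois}. Conversely, if $\varphi(\lambda\omega(t))\le Ct$ for small $t$, with $C\ge1$, then
\[
\lambda\omega(t)\le\rho(Ct)\le C^{1/\kappa(Ct)}\rho(t)
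\]
by Lemma \ref{lem:basic}. So $\limsup_{t\to0}\omega(t)/\rho(t)\le1/\lambda$ for every $\lambda$.

Condition \eqref{eq:cond} says that $\varphi(\lambda r)=O(\omega^{-1}(r))$ as $r\to0$, which gives (ii). Theorem \ref{thm:main} shows that (ii) implies (iii).

Suppose now that \eqref{eq:cond} fails for some $\lambda$. We construct a pair which is not compensable. Using only the first coordinate, we may assume $d=1$. Since $\varphi\not\equiv0$, we have $\sum a_k<\infty$. By monotonicity, $\varphi(\lambda\omega(t))/t$ is unbounded along the powers of $1/2$. We can therefore choose integers $\nu_i\ge i+1$, $i\ge1$, such that
\[
\tau_i=2^{-\nu_i},\qquad r_i=\omega(\tau_i)/2,\qquad\eps_i=\varphi(2\lambda r_i)
\]
satisfy
\[
2\lambda r_i\le1,\qquad r_{i+1}\le r_i/4,\qquad\eps_i\ge8^i\tau_i .
\]
Note that $\sigma(\eps_i)=2\lambda r_i$. Put $R=8\lambda$.

\emph{Step 1: the function.} Fix $i$, and let $b_k=\min(a_k,b(\eps_i))$ and $c_k=(b_k+2^{-k}b_1)/R>0$. Then
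\[
\sum_{k\ge2}c_k<\frac{\sigma(\eps_i)}R=\frac{r_i}4 .
\]
Let $g_i$ be the convolution of $\1_{[3r_i/4,\,5r_i/4]}$ with the law of $\sum_{k\ge2}U_k$, where the $U_k$ are independent and uniform on $[-c_k,c_k]$. Then $0\le g_i\le1$, the support of $g_i$ lies in $[r_i/2,3r_i/2]$, and $g_i=1$ near $r_i$. The derivative of the density of $U_k$ is a measure of total variation $1/c_k$. Hence $g_i$ is smooth and $|g_i^{(k-1)}|\le(c_2\cdots c_k)^{-1}$. By Lemma \ref{lem:basic}(i) and the bound $b_1\le\sigma(\eps_i)\le Rr_i$,
\[
\frac{\eps_i}{r_i}\,|g_i^{(k-1)}|\le\frac{R^k\eps_i}{b_1\cdots b_k}\le R^kM_k\qquad\text{for all integers }1\le k\le p .
\]
Let $f$ be a primitive of $\sum_i2^{-i}(\eps_i/r_i)g_i$. These bounds allow termwise differentiation and show that $f\in C\{M\}$. The supports of the $g_i$ are disjoint and do not contain $0$. Therefore
\begin{equation}\label{eq:jets}
f'(0)=0,\qquad r_if'(r_i)=2^{-i}\eps_i,\qquad f^{(k)}(0)=f^{(k)}(r_i)=0\quad(2\le k\le p).
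\end{equation}

\emph{Step 2: the path.} Set $Z(0)=0$, and on $A_i=[2^{-i},2^{-i+1}]$ let
\[
Z(t)=r_i\operatorname{dist}(t/\tau_i,2\Z).
\]
Thus $Z$ vanishes at both ends of $A_i$, and on $A_i$ it makes $q_i=2^{-i-1}/\tau_i$ round trips from $0$ to $r_i$. For $s,t\in A_i$, concavity of $\omega$ gives
\[
|Z_{s,t}|\le r_i\min(1,|t-s|/\tau_i)\le\omega(|t-s|)/2 .
\]
Since $Z$ vanishes at the ends of all the $A_i$, it follows that $Z\in H_\omega$.

Choose $n_1<n_2<\cdots$ such that $A_i$ contains $2q_i+1$ consecutive points of $\pi_{n_i}$ in its interior, and mark these points. Let $\gamma$ be a continuous nondecreasing map of $[0,1]$ which maps each $A_i$ onto itself and sends its marked points, in order, to the $2q_i+1$ multiples of $\tau_i$ in $A_i$. Then $S=Z\circ\gamma\in W_\omega$. For the dyadic partitions we take instead $n_i=\nu_i$, mark all points of $\pi_{n_i}\cap A_i$, and set $S=Z\in H_\omega$.

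\emph{Step 3: divergence.} At the marked points of $A_i$, the path $S$ alternates between $0$ and $r_i$. By \eqref{eq:jets}, all compensating terms vanish at these points, whatever the tensors $X^k_{n_i,j}$ are. Between the first and the last marked point, the sum \eqref{eq:general} with $n=n_i$ thus changes by
\begin{equation}\label{eq:jump}
-q_i\,r_if'(r_i)=-2^{-2i-1}\eps_i/\tau_i\le-2^{i-1}.
\end{equation}
So $(f,S)$ is not compensable.
\end{proof}

For example, take paths with modulus $(\log\frac1t)^{-\beta}$ and Gevrey functions of order $s>1$. The formula holds for all such pairs when $s<1+\beta$. When $s\ge1+\beta$, no compensation works for all of them.

\begin{remark}[Divergence at a fixed time]
Suppose that (i) fails and that $X^k_{n,j}$ is a given function of $(n,j,S(t_j),S(t_{j+1}))$, as in \eqref{eq:CPsums} and \eqref{eq:sums}. Then the sums can also be made unbounded at the single time $t=1$. Choose $i_1<i_2<\cdots$ so that $A_{i_{l+1}}$ lies to the left of the first positive point of $\pi_{n_{i_l}}$, and set $S=0$ on all other $A_i$. For $l=1,2,\dots$ in turn, either keep $S$ on $A_{i_l}$ or replace it there by $0$. By \eqref{eq:jets} and \eqref{eq:jump}, the two resulting sums along $\pi_{n_{i_l}}$ differ by at least $2^{i_l-1}$, and later choices do not affect them. Take the option with the larger absolute value. The path obtained still lies in $W_\omega$, or in $H_\omega$ in the dyadic case.
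\end{remark}

\subsection{Arbitrary continuous paths}

\begin{corollary}[Change of variable formula for all continuous paths]\label{cor:all}
Let $|\pi_n|\to0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The class $C\{M\}$ is quasi-analytic.
\item[(ii)] Formula \eqref{eq:universal} holds uniformly in $t$ for all $f\in C\{M\}$ and all continuous $S$.
\item[(iii)] For all $f\in C\{M\}$ and all continuous $S$, the pair $(f,S)$ is compensable along $\pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary \ref{cor:modulus} shows that (i) implies (ii), and (ii) clearly implies (iii). If $\sum a_k<\infty$, then $\rho(0+)=0$, so there is a modulus with $\omega\ge\sqrt\rho$ on $(0,1]$. For this modulus $\omega/\rho\to\infty$ at $0$, and Theorem \ref{thm:sharp} shows that (iii) fails.
\end{proof}

In particular, no sums of the form \eqref{eq:general} give a uniformly convergent formula for all smooth functions and all continuous paths. For one given path, however, quasi-analyticity is never needed.

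\begin{corollary}\label{cor:single}
For every continuous path $S$ there is a class $C\{M\}$ which is not quasi-analytic, such that \eqref{eq:universal} holds for all $f\in C\{M\}$ and all $\pi$ with $|\pi_n|\to0$.
\end{corollary}

\begin{proof}
Let $\omega_S(\delta)=\sup_{|t-s|\le\delta}|S_{s,t}|$. Every null sequence has a positive convex majorant tending to zero. Choose such a sequence $(u_n)$ with $u_n^2\ge\omega_S(e^{1-n})$, and put $a_k=\min(1,u_k-u_{k+1})$ for $k\ge3$. The $a_k$ are positive, nonincreasing and summable. For large $n$ and $e^{-n}\le\delta\le e^{1-n}$, inequality \eqref{eq:lower} of the Appendix gives $\rho(\delta)\ge u_n/e$, while $\omega_S(\delta)\le u_n^2$. So Corollary \ref{cor:modulus} applies.
\end{proof}

\section{Unweighted sums of growing order}\label{sec:taylor}

The most direct extension of \eqref{eq:CPsums} keeps the coefficients $1/k!$ and lets the order depend on $n$. We now find exactly what it achieves. Let $|\pi_n|\to0$, let $N_n$ be the number of intervals of $\pi_n$, and let $m_n\ge1$ be arbitrary integers. For $f\in C^\infty(\R^d)$ set
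\[
E_n(x,y)=\sum_{k=1}^{m_n}\frac1{k!}\langle\nabla^kf(x),(y-x)^{\otimes k}\rangle,\qquad
T_n(t)=\sum_{t_j<t}E_n\big(S(t_j),S(t_{j+1}\wedge t)\big).
\]
For a ball $B$ let
\[
\Omega_m(B)=\frac1{m!}\max_{x,y\in B}|\nabla^mf(x)-\nabla^mf(y)| .
\]

\begin{theorem}[A root test for the change of variable formula]\label{thm:taylor}
The following are equivalent.
\begin{enumerate}
\item[(i)] For every continuous $S$, $T_n(t)\to f(S(t))-f(S(0))$ uniformly in $t$.
\item[(ii)] For every continuous $S$, the sequence $T_n(1)$ is bounded.
\item[(iii)] For every ball $B$, $\ \sup_n\big(N_n\,\Omega_{m_n}(B)\big)^{1/m_n}<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $x,y\in B$, Taylor's formula gives
\begin{equation}\label{eq:rem}
|f(y)-f(x)-E_n(x,y)|\le\Omega_{m_n}(B)\,|y-x|^{m_n}.
\end{equation}
Under (iii) the total error is thus at most $(C\osc(S,\pi_n))^{m_n}$, which tends to zero. So (iii) implies (i), and (i) implies (ii).

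Suppose that (iii) fails for a ball $B$. We pass to a subsequence along which $\Lambda_n=(N_n\Omega_{m_n}(B))^{1/m_n}\to\infty$. Write $m=m_n$, $\Omega=\Omega_m(B)$ and $\delta=1/\lceil\Lambda_n^{1/3}\rceil$.

\emph{Step 1: a small triangle with a large sum.} Take two points at which the maximum defining $\Omega$ is attained, and split the segment between them into $1/\delta$ equal parts. We find $x_n,x_n'\in B$ with $|x_n-x_n'|\le\delta\operatorname{diam}B$, and a unit vector $v_n$, such that
\[
\frac1{m!}\big|\langle\nabla^mf(x_n)-\nabla^mf(x_n'),v_n^{\otimes m}\rangle\big|\ge\delta\,\Omega .
\]
Along a further subsequence, $x_n$ converges to a point $o$. The polynomial
\[
Q(u)=E_n(x_n,x_n+u\delta v_n)-E_n(x_n',x_n+u\delta v_n)
\]
has degree $m$, and its leading coefficient is at least $\delta^{m+1}\Omega$ in absolute value. By Chebyshev's theorem, a monic polynomial of degree $m$ has supremum norm at least $2^{1-m}$ on $[-1,1]$. Applying this to $Q$ minus the midpoint of its range, we find $u,u'\in[-1,1]$ with
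\[
|Q(u)-Q(u')|\ge2^{2-m}\delta^{m+1}\Omega .
\]
Let $\Theta_n(y,z)=E_n(o,y)+E_n(y,z)+E_n(z,o)$. With $z=x_n+u\delta v_n$ and $z'=x_n+u'\delta v_n$,
\[
Q(u)-Q(u')=\Theta_n(x_n,z)-\Theta_n(x_n',z)-\Theta_n(x_n,z')+\Theta_n(x_n',z').
\]
Taking the largest of the four terms in absolute value, we obtain points $y_n,z_n\to o$ with
\begin{equation}\label{eq:triangle}
N_n|\Theta_n(y_n,z_n)|\ge2^{-m}\delta^{m+1}\Lambda_n^m\ge(\delta^2\Lambda_n/2)^m\longrightarrow\infty .
\end{equation}

\emph{Step 2: the path.} We may assume that the uniform distributions on the sets $\pi_n$ converge weakly. Let $t_*$ be in the support of the limit. Every open interval around $t_*$ then contains a fixed positive proportion of the points of $\pi_n$, for all large $n$.

We choose inductively indices $n_i$ and disjoint closed intervals $A_i$ which do not contain $t_*$. At stage $i$, take an open interval $U\ni t_*$ such that $U\setminus\{t_*\}$ meets neither $A_l$ nor $\pi_{n_l}$ for any $l<i$. By \eqref{eq:triangle} there are $n=n_i>n_{i-1}$ and an integer $q$ such that
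\[
|y_n-o|+|z_n-o|\le2^{-i},\qquad q\,|\Theta_n(y_n,z_n)|\ge2i,
\]
and $U$ contains $3q+1$ consecutive points of $\pi_n$ lying strictly on one side of $t_*$. Let $A_i$ be the interval which they span.

Set $S=o$ outside $\bigcup_iA_i$. On $A_i$ we have two options. Either $S=o$, or $S$ is piecewise linear and takes the values $o,y_n,z_n,o,y_n,z_n,\dots,o$ at the $3q+1$ points. The two resulting values of $T_{n_i}(1)$ differ by $q\,\Theta_n(y_n,z_n)$, and they do not depend on later choices. So we can choose inductively to have $|T_{n_i}(1)|\ge i$. The path $S-o$ is a uniformly convergent sum of continuous functions, and (ii) fails.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item[(a)] The conditions of Theorem \ref{thm:taylor} hold for all real-analytic $f$ if and only if $\log N_n=O(m_n)$.
\item[(b)] If $m_n$ is nondecreasing and unbounded, with $m_{n+1}=O(m_n)$, then they hold only for real-analytic $f$.
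\end{enumerate}
In particular, sums of order $n$ along the $n$-th dyadic partition give the formula for all continuous paths exactly when $f$ is real-analytic.
\end{corollary}

\begin{proof}
(a) For analytic $f$, Cauchy's estimates give $\Omega_m(B)\le C^m$, which proves sufficiency. For necessity take $f(x)=g(x_1)$ with $g(x)=1/(1+x^2)$. Then
\[
g^{(m)}(\cot u)=(-1)^m\,m!\,\sin^{m+1}(u)\,\sin((m+1)u).
\]
On $[\pi/4,3\pi/4]$ the function $|\sin((m+1)u)|$ takes both values $0$ and $1$. So $\Omega_m(B)\ge2^{-m}$ for the unit ball, and (iii) forces $N_n^{1/m_n}$ to be bounded.

(b) Discarding repetitions, we may assume that $m_n$ is strictly increasing and $m_{n+1}\le Cm_n$. Fix $x$, and let $P_n$ be the Taylor polynomial of $f$ of degree $m_n$ at $x$. By (iii) and \eqref{eq:rem}, $|f-P_n|\le2^{-m_n}$ on a small cube around $x$. We use Bernstein's inequality: a polynomial of degree $k$ bounded by $1$ on $[-1,1]$ is bounded by $r^k$ inside the ellipse with foci $\pm1$ whose semi-axes have sum $r>1$. Rescaled and applied in each variable, it gives
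\[
|P_{n+1}-P_n|\le2^{1-m_n}r^{dCm_n}
\]
on a complex neighborhood of the cube. For $r$ close to $1$ these bounds are summable, so $f$ extends holomorphically.
\end{proof}

\begin{example}[The weights are needed]
Let
\[
f(x)=\sum_{l\ge3}e^{-l/\log l}\cos(lx).
\]
Termwise estimation gives $\|f^{(m)}\|_\infty\le(Cm\log m)^m$ for $m\ge2$. So $f$ lies in the quasi-analytic class with $a_k\asymp1/(k\log k)$, and \eqref{eq:universal} holds for every continuous path.

On the other hand, $f^{(m)}$ has mean zero, and for large $m$ its Fourier coefficient at $l=\lceil m\log m\rceil$ has size at least $(e^{-2}m\log m)^m$. Hence $\Omega_m([0,2\pi])^{1/m}\to\infty$. Also $\Omega_m([0,2\pi])>0$ for each $m$, and $N_n\to\infty$. Condition (iii) therefore fails for \emph{every} sequence of orders $(m_n)$: the unweighted sums always diverge for some continuous path.
\end{example}

\appendix
\section*{Appendix: the critical modulus as a tail of the Denjoy--Carleman series}

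Let $p=\infty$ and $n\ge1$. If $\eps\ge e^{-n}$, then $b(\eps)\ge(\eps a_1\cdots a_n)^{1/n}\ge a_n/e$. Hence, with no further assumption,
\begin{equation}\label{eq:lower}
\sigma(\eps)\ge\frac1e\sum_{k\ge n}a_k\qquad\text{for }e^{-n}\le\eps\le1 .
\end{equation}

Assume now that $a_{2k}\ge2^{-\alpha}a_k$ for all $k$ and some $\alpha>0$, and let $\eps\le e^{-n}$. Then $a_i\le(2n/i)^\alpha a_n$ for $i\le n$. Using $k!\ge(k/e)^k$, we get for $k\le n$
\[
(\eps a_1\cdots a_k)^{1/k}\le e^{-n/k}(2en/k)^\alpha a_n\le C_\alpha a_n .
\]
For $k>n$ the left side is at most $(a_1\cdots a_n)^{1/n}\le(2e)^\alpha a_n$. So $b(\eps)\le Ca_n$. Since $na_n\le2^\alpha\sum_{n<k\le2n}a_k$, we conclude that
\[
\sigma(\eps)\le n\,b(\eps)+\sum_{k>n}a_k\le C'\sum_{k>n}a_k .
\]
Take $n=\lfloor\log(1/\eps)\rfloor$ here, and apply \eqref{eq:lower} with $n+1$ in place of $n$. This proves \eqref{eq:tail}.

\end{document}
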